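\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Duality for matrix integral systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
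\subjclass{Primary 34B20; Secondary 34A55, 34B24, 40A15}
\keywords{matrix integral systems, dual strings, principal Titchmarsh--Weyl coefficient, Stieltjes matrix functions}

\begin{document}

\begin{abstract}
Interchanging the two coefficients of a singular scalar integral system replaces its principal Titchmarsh--Weyl coefficient $q$ by $\wh q=-1/(\lambda q)$. We determine exactly when this is true for $n\times n$ coefficients. The rank of $I+\lambda q(\lambda)\wh q(\lambda)$ does not depend on $\lambda$. We compute it from the increments of the coefficients in at most $n$ explicit steps, each lowering the size of the system by one. For $n=2$ this leads to a test by a single numerical series. For $n\ge2$ no rate of growth of the coefficients ensures the duality formula. Nevertheless, every nondegenerate system can be changed near its right endpoint so that $q$ is preserved and the formula holds. Moreover, every invertible Stieltjes matrix function is the principal Titchmarsh--Weyl coefficient of a system for which the formula holds.
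\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the duality of integral systems
\begin{equation}\label{eq:sys}
u_1(x)=u_1(0)+\int_0^x dR_1(t)\,u_2(t),\qquad
u_2(x)=u_2(0)-\lambda\int_0^x dR_2(t)\,u_1(t),
\end{equation}
whose coefficients $R_1,R_2$ are non-decreasing $n\times n$ matrix functions on $[0,b)$, $b\le\infty$, with $R_j(0)=0$. We write $S=S[R_1,R_2]$ and call $n$ the \emph{size} of $S$. For $n=1$ these are the systems of \cite{DSW}, see also \cite{Ben89}. The choice $R_1(x)=xI$ gives Krein strings and their matrix analogues \cite{KK74b,ArDy12}, and step functions give matrix Stieltjes continued fractions.

Let $c$ and $s$ be the $2n\times n$ matrix solutions with $c_1(0,\lambda)=s_2(0,\lambda)=I$ and $c_2(0,\lambda)=s_1(0,\lambda)=0$. The \emph{principal Titchmarsh--Weyl coefficient} of $S$ is
\begin{equation}\label{eq:q}
q(\lambda)=\lim_{x\to b}c_1(x,\lambda)^{-1}s_1(x,\lambda),\qquad \lambda\in\Omega\coloneqq\dC\setminus[0,\infty).
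\end{equation}
By the \emph{dual system} we always mean $\wh S=S[R_2,R_1]$, and the objects attached to it carry a hat. The question is whether
\begin{equation}\label{eq:dual}
\wh q(\lambda)=-\lambda^{-1}q(\lambda)^{-1}.
\end{equation}
For scalar strings this formula goes back to Kac and Krein \cite{KK58}; see also \cite{KWW07,Kost13}. Derkach, Strelnikov and Winkler \cite[Theorem~5.2]{DSW} treated scalar systems which satisfy a definiteness condition and whose coefficients have no common jumps. They proved \eqref{eq:dual} for \emph{singular} systems, that is, for unbounded $R_1+R_2$. For the remaining, \emph{regular}, systems they proved it after continuing the system beyond $b$ in a way that preserves $q$.

We extend both parts of that theorem to every size $n$. Our only hypothesis is that $S$ is \emph{nondegenerate}: $R_1(b_0)$ and $R_2(b_0)$ are invertible for some $b_0<b$. Without it \eqref{eq:dual} cannot hold (Remark~\ref{rem:nondeg}). Common jumps are admitted, with the convention of Section~\ref{sec:ac}.

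The scalar criterion does not carry over. For every $n\ge2$ formula \eqref{eq:dual} can fail although the smallest eigenvalues of both $R_1(x)$ and $R_2(x)$ tend to infinity as fast as one likes (Proposition~\ref{prop:ex}). Our main result, Theorem~\ref{thm:main}, gives the correct criterion. To each system we attach an integer $d(S)\in\{0,\dots,n\}$, its \emph{defect}, and show that
\begin{equation}\label{eq:rank}
\rank\bigl(I+\lambda q(\lambda)\wh q(\lambda)\bigr)=d(S),\qquad\lambda\in\Omega.
\end{equation}

The central step is the computation of $d(S)$. Cut $[0,b)$ into consecutive intervals on which the increments $L_k$ of $R_1$ and $M_k$ of $R_2$ satisfy $\tr L_kM_k=1$. If only finitely many cuts can be made, then
\begin{equation}\label{eq:F}
d(S)=\dim F_1(S)+\dim F_2(S)-n,\qquad F_j(S)\coloneqq\{\xi\in\dC^n:\sup\nolimits_x\xi^*R_j(x)\xi<\infty\}.
\end{equation}
Otherwise we build from $L_k$ and $M_k$, by explicit algebraic formulas, a system of size $n-1$ with the same defect (Theorem~\ref{thm:red}). Thus $d(S)$ is found after at most $n$ steps, none of which involves $\lambda$. For $n=1$ we recover the criterion of \cite{DSW}, and for $n=2$ we obtain the series \eqref{eq:series}. For $n\ge3$ the test remains recursive and contains ordered products of matrices. It also decides the convergence of continued fractions with positive definite matrix elements, and it gives the sum of the deficiency indices of any definite canonical system (Corollaries~\ref{cor:cf} and~\ref{cor:can}).

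A system with $0<d(S)<n$ is singular and cannot be continued beyond $b$. We show that its coefficients can instead be replaced beyond any given point so that $q$ is preserved and \eqref{eq:dual} holds. This rests on a matrix version of the existence part of Krein's inverse theorem: every Stieltjes matrix function $Q$ with $Q(-1)>0$ is the principal Titchmarsh--Weyl coefficient of a system of defect zero (Theorem~\ref{thm:inv}). No uniqueness is claimed.

The closest earlier results for matrices concern the Stieltjes moment problem. Dyukarev characterized complete indeterminacy, which corresponds to $d=n$, in terms of the Stieltjes parameters \cite{Dyu04}. He also related the ranks of the limit Weyl intervals to deficiency vectors \cite{Dyu16}. Formula \eqref{eq:rank} is a counterpart of the latter work and of Orlov's theorem on the invariance of ranks \cite{Orl76}. The number $n+d(S)$ is a Dirichlet index, cf.\ \cite{Kau79}. For canonical systems, Lesch and Malamud \cite{LM03} gave a criterion for maximal deficiency indices and sufficient conditions for other values. We know of no earlier test in terms of the coefficients which is necessary and sufficient for $d=0$ when $n\ge2$. Inverse problems for matrix strings have been solved under additional hypotheses in \cite{ArDy12,Sak21}.

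\section{Preliminaries}

For a matrix $L\ge0$ we write $L[y]=y^*Ly$. We put $L^{-1}[y]=L[g]$ if $y=Lg$, and $L^{-1}[y]=\infty$ if $y\notin\ran L$. The orthogonal projection onto a subspace $K\subset\dC^n$ is $\Pi_K$. The sign $\asymp$ denotes a two-sided estimate with positive constants.

\subsection{Stieltjes matrix functions}
A matrix function $Q$, holomorphic on $\Omega$, is a \emph{Stieltjes function} if $\Im Q(\lambda)\ge0$ for $\Im\lambda>0$ and $Q(\lambda)\ge0$ for $\lambda<0$. Equivalently (see \cite{KK74a} and polarize),
\[
Q(\lambda)=\int_{[0,\infty]}\frac{1+t}{t-\lambda}\,d\Sigma(t)
\]
with a finite nonnegative matrix measure $\Sigma$. Its total mass is $Q(-1)$, and $\Sigma(\{\infty\})=Q(-\infty)$. We use three standard consequences of this representation.
\begin{enumerate}
\item[(S1)] $Q=Q_K\oplus0$, where $K=\ran Q(-1)$. The function $Q_K$ is invertible on $\Omega$, and $(-\lambda Q_K)^{-1}$ is a Stieltjes function.
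\item[(S2)] $Q-C$ is a Stieltjes function for every Hermitian matrix $C\le Q(-\infty)$.
\item[(S3)] A sequence of Stieltjes functions bounded at $-1$ has a subsequence converging pointwise to a Stieltjes function. Every Stieltjes function is a pointwise limit of rational Stieltjes functions with the same value at $-1$.
\end{enumerate}

\subsection{Reduction to absolutely continuous coefficients}\label{sec:ac}
The functions $R_j$ are taken left-continuous, and the integrals in \eqref{eq:sys} are over $[0,x)$. Put $\tau(x)=x+\tr(R_1(x)+R_2(x))$ and $\wt R_j(\tau(x))=R_j(x)$. Let $\wt R_j$ pass affinely from $R_j(x)$ to $R_j(x+)$ on each interval $[\tau(x),\tau(x+)]$. Then $\wt R_1,\wt R_2$ are Lipschitz functions on $[0,\tau(b-))$.

If $R_1$ and $R_2$ have no common jumps, one of the $\wt R_j$ is constant on each inserted interval. Hence the solutions of \eqref{eq:sys} are the functions $\wt u\circ\tau$, where $\wt u$ solves $S[\wt R_1,\wt R_2]$. At a common jump the literal reading of \eqref{eq:sys} in general destroys Green's identity, and we take $\wt u\circ\tau$ as the definition of a solution.

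From now on, therefore, $dR_j=H_j\,dx$ with locally integrable $H_j\ge0$, and the system reads
\[
u_1'=H_1u_2,\qquad u_2'=-\lambda H_2u_1 .
\]
For $\lambda\neq0$ the map
\begin{equation}\label{eq:swap}
(u_1,u_2)\mapsto(u_2,-\lambda u_1)
\end{equation}
takes the solutions of any system onto the solutions of its dual.

Let $L$ and $M$ be the increments of $R_1$ and $R_2$ over $\Delta=[x,x']$. Let $u'=H_1g$ on $\Delta$ and $E=\int_\Delta H_1[g]<\infty$. By the Cauchy--Schwarz inequality, $y=u(t)-u(x)$ satisfies $yy^*\le EL$ for $t\in\Delta$. Consequently
\begin{equation}\label{eq:local}
L^{-1}[u(x')-u(x)]\le\int_\Delta H_1[g],\qquad
\int_\Delta H_2[u-u(x)]\le\tr(LM)\int_\Delta H_1[g].
\end{equation}
The first inequality is an equality when $g$ is constant.

\subsection{Energy spaces and the defect}
In this subsection $S$ may be degenerate. Let $L^2(R_j)$ be the Hilbert space with inner product $\langle f,g\rangle_{R_j}=\int_0^bg^*H_jf$. Denote by $\cD$ the space of functions $u(x)=u(0)+\int_0^xH_1g$ with $g\in L^2(R_1)$ and $\|u\|_{R_2}<\infty$. The element $Du\coloneqq g$ of $L^2(R_1)$ is determined by $u$. By \eqref{eq:local}, $\cD$ is a Hilbert space with the norm
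\[
\|u\|^2=|u(0)|^2+\|Du\|_{R_1}^2+\|u\|_{R_2}^2 .
\]
Let $\cD_c$ consist of the elements vanishing near $b$, and let $\cD_0$ be its closure. Integration by parts shows that for $u\in\cD$ and $v\in\wh\cD$ the limit
\begin{equation}\label{eq:beta}
\beta(u,v)\coloneqq\lim_{x\to b}v(x)^*u(x)=v(0)^*u(0)+\langle Du,v\rangle_{R_1}+\langle u,\wh Dv\rangle_{R_2}
\end{equation}
exists. The form $\beta$ is bounded, so it vanishes whenever $u\in\cD_0$ or $v\in\wh\cD_0$.

\begin{definition}
The \emph{defect} $d(S)$ is the rank of the form $\beta$ on $\cD\times\wh\cD$.
\end{definition}

Clearly $d(\wh S)=d(S)$, and the defect is additive for orthogonal sums of systems. It does not change when an initial interval is removed, since functions can be extended to the left as constants.

A solution $(u_1,u_2)$ has \emph{finite energy} if $\|u_1\|_{R_2}+\|u_2\|_{R_1}<\infty$. In that case $u_1\in\cD$, $u_2\in\wh\cD$, $Du_1=u_2$ and $\wh Du_2=-\lambda u_1$. If $u$ and $y$ are solutions for $\lambda$ and $\bar\lambda$ respectively, then $y_2^*u_1-y_1^*u_2$ is constant. For solutions of finite energy this gives
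\begin{equation}\label{eq:wr}
y_2(0)^*u_1(0)-y_1(0)^*u_2(0)=\beta(u_1,y_2)-\overline{\beta(y_1,u_2)}.
\end{equation}
On $\cD$ we consider the form $\ft_\lambda(u,w)=\langle Du,Dw\rangle_{R_1}-\lambda\langle u,w\rangle_{R_2}$.

\begin{lemma}\label{lem:weak}
\begin{enumerate}
\item[(i)] Let $u\in\cD$ and $\xi\in\dC^n$. Then $\ft_\lambda(u,w)=w(0)^*\xi$ for all $w\in\cD_0$ if and only if $u=u_1$ for a solution of finite energy with $u_2(0)=-\xi$.
\item[(ii)] $d(S)=\dim\cD/\cD_0\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Put $u_2(x)=-\xi-\lambda\int_0^xH_2u$. For $w\in\cD_c$, integration of $(w^*u_2)'$ gives
\[
\ft_\lambda(u,w)-w(0)^*\xi=\int_0^b(Dw)^*H_1(Du-u_2).
\]
Every $g\in L^2(R_1)$ vanishing near $b$ equals $Dw$ for $w=-\int_x^bH_1g\in\cD_c$. So the right-hand side vanishes for all $w\in\cD_c$ exactly when $u'=H_1u_2$. This proves (i).

\textbf{2.} Let $u\perp\cD_0$. Part (i), with $\lambda=-1$ and $\xi=-u(0)$, yields a solution $(u,u_2)$ of finite energy with $u_2(0)=u(0)$. Hence $\dim\cD_0^\perp\le n$. By \eqref{eq:beta}, $\beta(u,u_2)=\|u\|^2$. Thus the left kernel of $\beta$ is exactly $\cD_0$, and (ii) follows.
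\end{proof}

\section{The principal Titchmarsh--Weyl coefficient}

\begin{proposition}\label{prop:q}
For every system the matrix $c_1(x,\lambda)$ is invertible for $\lambda\in\Omega$, and $q_x\coloneqq c_1(x,\cdot)^{-1}s_1(x,\cdot)$ is a Stieltjes function. If $S$ is nondegenerate and $\lambda\in\Omega$, then:
\begin{enumerate}
\item[(i)] The limit \eqref{eq:q} exists, $q$ is a Stieltjes function, and $q(-1)>0$.
\item[(ii)] The columns of $\psi\coloneqq cq-s$ have finite energy, and the columns of $\psi_1$ lie in $\cD_0$.
\item[(iii)] The space $E_\lambda=\{\xi:c(\cdot,\lambda)\xi\text{ has finite energy}\}$ has dimension $d(S)$. The space of all solutions of finite energy has dimension $n+d(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{1.} The segment joining $1$ and $-\lambda$ has a distance $\kappa>0$ from the origin, so
\begin{equation}\label{eq:coer}
|\ft_\lambda(w,w)|\ge\kappa\bigl(\|Dw\|_{R_1}^2+\|w\|_{R_2}^2\bigr).
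\end{equation}
Let $\cD^x=\{w\in\cD:w=0\text{ on }[x,b)\}$. For a solution $u$ with $u_1(x)=0$ let $u^x\in\cD^x$ be equal to $u_1$ on $[0,x]$. Integration by parts gives
\begin{equation}\label{eq:gal}
\ft_\lambda(u^x,w)=-w(0)^*u_2(0),\qquad w\in\cD^x.
\end{equation}
If $c_1(x,\lambda)\xi=0$, take $u=c\xi$ and $w=u^x$. Then $Du^x=0$ by \eqref{eq:coer}, so $\xi=u^x(0)=0$. Hence $q_x$ is well defined. For $u=(cq_x-s)\xi$ the same choice of $w$ gives
\[
\xi^*q_x(\lambda)\xi=\|Du^x\|_{R_1}^2-\bar\lambda\|u^x\|_{R_2}^2,
\]
so $q_x$ is a Stieltjes function.

\textbf{2.} Let $S$ be nondegenerate. By \eqref{eq:local}, $R_2(b_0)[w(0)]\le2\|w\|_{R_2}^2+C\|Dw\|_{R_1}^2$. Therefore $|\ft_\lambda(w,w)|\asymp\|w\|^2$ on $\cD$. The Lax--Milgram lemma provides $y\in\cD_0$ with $\ft_\lambda(y,w)=w(0)^*\xi$ for all $w\in\cD_0$. For $u=(cq_x-s)\xi$ we have $\ft_\lambda(y-u^x,w)=0$ on $\cD^x$ by \eqref{eq:gal}. It follows that
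\[
\|y-u^x\|\le C\dist(y,\cD^x)\to0\qquad(x\to b).
\]
Hence $q_x\xi=u^x(0)\to y(0)$. So $q$ exists, and it is a Stieltjes function by (S3). Lemma~\ref{lem:weak}(i) gives $y=\psi_1\xi$ and proves (ii).

If $\lambda=-1$ and $q(-1)\xi=0$, then $\ft_{-1}(y,y)=0$. So $y=0$ and $w(0)^*\xi=0$ for all $w\in\cD_0$. Taking $w=\int_x^{b_0}H_1\xi$ on $[0,b_0]$ and $w=0$ elsewhere, we get $R_1(b_0)[\xi]=0$, that is, $\xi=0$. This completes (i).

\textbf{3.} By the Lax--Milgram lemma, $\cD$ is the direct sum of $\cD_0$ and $\{u:\ft_\lambda(u,w)=0\text{ for all }w\in\cD_0\}$. By Lemma~\ref{lem:weak} the second summand equals $c_1E_\lambda$ and has dimension $d(S)$. The solutions of finite energy are $\psi\eta+c\xi$ with $\eta\in\dC^n$ and $\xi\in E_\lambda$, which proves (iii).
\end{proof}

\begin{remark}\label{rem:nondeg}
The kernels of $R_j(x)$ decrease with $x$. So for a degenerate system there is $\xi\ne0$ with $R_1\xi\equiv0$ or $R_2\xi\equiv0$. In the first case $(0,\xi)$ is a constant solution and $q_x\xi=0$ for all $x$. In the second case $(\xi,0)$ is a constant solution and $\wh q_x\xi=0$ for all $x$. In both cases \eqref{eq:dual} is impossible.
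\end{remark}

\section{Computation of the defect}

In this section $S$ may again be degenerate. Put $x_0=0$. Given $x_k$, let $x_{k+1}$ be the first point of $(x_k,b)$ at which the continuous non-decreasing function
\[
x\mapsto\tr\bigl((R_1(x)-R_1(x_k))(R_2(x)-R_2(x_k))\bigr)
\]
takes the value $1$. If at some stage there is no such point, we say that $S$ is of \emph{finite type}. Otherwise $S$ is of \emph{infinite type}, and then $x_k\to b$ by continuity. Partitions of this kind are known from eigenvalue estimates for two-dimensional canonical systems \cite{LRW}. The system of size $0$ is regarded as being of finite type, with defect $0$.

\subsection{Systems of finite type}

\begin{proposition}\label{prop:fin}
If $S$ is of finite type, then \eqref{eq:F} holds.
\end{proposition}

\begin{proof}
After removing an initial interval we may assume that $\tr(R_1(x)R_2(x'))\le1$ for all $x,x'$. Then $\ran R_1(x)\subset F_2$ for all $x$, and hence $F_2^\perp\subset F_1$.

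By \eqref{eq:local} the map $g\mapsto\int_0^xH_1g$ is a contraction from $L^2(R_1)$ to $L^2(R_2)$. Truncating $Du$, we see that the functions which are constant near $b$ are dense in $\cD$. Their final values fill out $F_2$. The same holds for $\wh\cD$ and $F_1$. So $d(S)$ is the rank of the form $\eta^*\xi$ for $\xi\in F_2$, $\eta\in F_1$. This rank is $\dim F_1-\dim(F_1\cap F_2^\perp)=\dim F_1+\dim F_2-n$.
\end{proof}

\subsection{Passage to sequences}
For sequences of matrices $M_k,L_k\ge0$, $k\ge0$, let $\ell(M,L)$ be the space of sequences $y=(y_k)$ with
\[
\|y\|^2=|y_0|^2+\sum_{k\ge0}\bigl(M_k[y_k]+L_k^{-1}[y_{k+1}-y_k]\bigr)<\infty .
\]
Let $d(M,L)$ be the codimension of the closure of its finitely supported elements. Denote by $S\{M,L\}$ the system on $[0,\infty)$ with $(H_1,H_2)=(0,M_k)$ on $[2k,2k+1)$ and $(H_1,H_2)=(L_k,0)$ on $[2k+1,2k+2)$.

\begin{lemma}\label{lem:quot}
Let $T\colon\mathcal X\to\mathcal Y$ be a linear surjection of normed spaces with $\|y\|\asymp\inf\{\|x\|:Tx=y\}$. Let $\mathcal X_c$ be a subspace whose closure contains $\ker T$. Then the closures of $\mathcal X_c$ and $T\mathcal X_c$ have the same codimension.
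\end{lemma}

\begin{proof}
We have $\dist(Tx,T\mathcal X_c)\asymp\dist(x,\mathcal X_c+\ker T)=\dist(x,\mathcal X_c)$. So $T$ induces a bijection of the quotient spaces.
\end{proof}

\begin{lemma}\label{lem:disc}
\begin{enumerate}
\item[(i)] If $S$ is of infinite type and $L_k,M_k$ are the increments of $R_1,R_2$ over $[x_k,x_{k+1}]$, then $d(S)=d(M,L)$.
\item[(ii)] For arbitrary $M_k,L_k\ge0$ one has $d(S\{M,L\})=d(M,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_k=x_k$ in case (i) and $t_k=2k$ in case (ii), and put $\Delta_k=[t_k,t_{k+1}]$. If $u'=H_1g$, then $\int_{\Delta_k}H_2[u-u(t_k)]\le\int_{\Delta_k}H_1[g]$. In case (i) this is \eqref{eq:local}, and in case (ii) the left-hand side is zero. Hence, with absolute constants,
\[
\int_{\Delta_k}\bigl(H_2[u]+H_1[g]\bigr)\asymp M_k[u(t_k)]+\int_{\Delta_k}H_1[g].
\]
For given values $y_k,y_{k+1}$ of $u$ at the endpoints, the least value of the last integral is $L_k^{-1}[y_{k+1}-y_k]$ by \eqref{eq:local}. When finite, it is attained by a constant $g$.

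So $Tu=(u(t_k))$ maps $\cD$ onto $\ell(M,L)$, maps $\cD_c$ onto the finitely supported elements, and satisfies the norm condition of Lemma~\ref{lem:quot}. An element of $\ker T$ is the limit of its truncations at the points $t_k$, which lie in $\cD_c$. It remains to apply Lemmas~\ref{lem:quot} and~\ref{lem:weak}(ii).
\end{proof}

\subsection{The derived system}\label{sec:der}
Let $S$ be of infinite type, with $L_k,M_k$ as in Lemma~\ref{lem:disc}(i). The eigenvalues of $L_kM_k$ are nonnegative and have sum $1$, so the largest one, $\sigma_k$, lies in $[1/n,1]$. Choose a vector $e_k$ and define $f_k$ by
\[
L_kM_ke_k=\sigma_ke_k,\qquad M_k[e_k]=1,\qquad f_k=M_ke_k .
\]
Then $f_k^*e_k=1$ and $L_kf_k=\sigma_ke_k$. Our aim is to eliminate the direction $e_k$ on the $k$th interval. Put
\[
\gamma_k=f_{k+1}^*e_k,\qquad\wt\gamma_k=f_k^*e_{k+1},\qquad\rho_k=1+|\gamma_k|^2 .
\]
Let $\varepsilon_k=0$ if $\wt\gamma_k+\bar\gamma_k\ne0$, and $\varepsilon_k=1$ otherwise. Define
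\begin{equation}\label{eq:delta}
\theta_k=\frac{\bar\gamma_k+\varepsilon_k}{\rho_k},\qquad
\delta_k=\wt\gamma_k+\theta_k(1-\gamma_k\wt\gamma_k)=\frac{\wt\gamma_k+\bar\gamma_k}{\rho_k}+\varepsilon_k\neq0 .
\end{equation}
Take an $n\times(n-1)$ matrix $X_0$ with range $f_0^\perp$ and set
\begin{equation}\label{eq:X}
X_{k+1}=(I-e_{k+1}f_{k+1}^*)(I-\theta_ke_kf_{k+1}^*)X_k .
\end{equation}

We claim that $\ran X_k=f_k^\perp$ for all $k$. Since $f_{k+1}^*X_{k+1}=0$, it suffices to show that the product of the two brackets in \eqref{eq:X} is injective on $f_k^\perp$. Suppose that it annihilates $w\in f_k^\perp$, and put $p=f_{k+1}^*w$. Then $w-\theta_kpe_k=\zeta e_{k+1}$ for some $\zeta\in\dC$. Applying $f_{k+1}^*$ and $f_k^*$ gives $\zeta=p(1-\theta_k\gamma_k)$ and $-\theta_kp=\zeta\wt\gamma_k$. Hence $\delta_kp=0$, and so $p$, $\zeta$ and $w$ vanish.

The square matrix $V_k=[e_k\ X_k]$ is therefore invertible, and the first row of $V_k^{-1}$ is $f_k^*$. Let $Y_k$ be the matrix formed by the other $n-1$ rows.

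\begin{definition}
The \emph{derived system} of $S$ is the system $S^\flat=S\{M^\flat,L^\flat\}$ of size $n-1$, where
\begin{equation}\label{eq:flat}
\begin{aligned}
M^\flat_{2k}&=X_k^*M_kX_k, & L^\flat_{2k}&=Y_kL_kY_k^*,\\
M^\flat_{2k+1}&=\rho_k^{-1}X_k^*f_{k+1}f_{k+1}^*X_k,\qquad & L^\flat_{2k+1}&=\rho_k^{-1}Y_{k+1}e_ke_k^*Y_{k+1}^* .
\end{aligned}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:red}
If $S$ is of infinite type, then $d(S^\flat)=d(S)$ for every choice of the $e_k$ and of $X_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:disc} we must show that $d(M^\flat,L^\flat)=d(M,L)$. For a sequence $y$ in $\dC^n$ define $z=Ty$ by
\[
z_{2k}=Y_ky_k,\qquad z_{2k+1}=Y_ky_{k+1}.
\]
All constants below are independent of $k$ and $y$, and the value $\infty$ is allowed in the estimates.

\textbf{1.} \emph{The $k$th interval.} From $M_ke_k=f_k$, $L_kf_k=\sigma_ke_k$, $f_k^*X_k=0$ and $Y_ke_k=0$ we get
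\begin{equation}\label{eq:block}
V_k^*M_kV_k=1\oplus M^\flat_{2k},\qquad V_k^{-1}L_k(V_k^{-1})^*=\sigma_k\oplus L^\flat_{2k}.
\end{equation}
Since $1/n\le\sigma_k\le1$, we have $|t|^2+\sigma_k^{-1}|t'-t|^2\asymp|t|^2+|t'|^2$. Thus
\begin{multline}\label{eq:cell}
M_k[y_k]+L_k^{-1}[y_{k+1}-y_k]\\
\asymp|f_k^*y_k|^2+|f_k^*y_{k+1}|^2+M^\flat_{2k}[z_{2k}]+(L^\flat_{2k})^{-1}[z_{2k+1}-z_{2k}].
\end{multline}
On the right-hand side the scalars $f_k^*y_k$ and $f_k^*y_{k+1}$ are no longer coupled. We may therefore regroup these terms according to the points $x_k$.

\textbf{2.} \emph{The point $x_{k+1}$.} Put $t=f_k^*y_{k+1}$, $p=f_{k+1}^*X_kz_{2k+1}$ and $\tau_k=t+\theta_kp$. Then
\[
y_{k+1}=te_k+X_kz_{2k+1}=(I-\theta_ke_kf_{k+1}^*)X_kz_{2k+1}+\tau_ke_k,
\]
and $y_{k+1}\mapsto(z_{2k+1},\tau_k)$ is a linear bijection. Apply $Y_{k+1}$ and use \eqref{eq:X}, $Y_{k+1}e_{k+1}=0$ and $Y_{k+1}X_{k+1}=I$. This gives
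\begin{equation}\label{eq:link}
z_{2k+2}-z_{2k+1}=\tau_kY_{k+1}e_k .
\end{equation}
Moreover $f_{k+1}^*y_{k+1}=p+\gamma_kt$. Completing the square, we find
\begin{equation}\label{eq:node}
|f_k^*y_{k+1}|^2+|f_{k+1}^*y_{k+1}|^2
=\rho_k\Bigl|\tau_k-\frac{\varepsilon_kp}{\rho_k}\Bigr|^2+\frac{|p|^2}{\rho_k}
\asymp\rho_k|\tau_k|^2+M^\flat_{2k+1}[z_{2k+1}].
\end{equation}

\textbf{3.} \emph{Summation.} By \eqref{eq:cell} and \eqref{eq:node},
\begin{multline*}
\|y\|^2\asymp|f_0^*y_0|^2+|z_0|^2\\
+\sum_{k\ge0}\Bigl(M^\flat_{2k}[z_{2k}]+(L^\flat_{2k})^{-1}[z_{2k+1}-z_{2k}]+M^\flat_{2k+1}[z_{2k+1}]+\rho_k|\tau_k|^2\Bigr).
\end{multline*}
For a given $z$, the sequences $y$ with $Ty=z$ are parametrized by an arbitrary number $f_0^*y_0$ and by numbers $\tau_k$ subject only to \eqref{eq:link}. The infimum of $\rho_k|\tau_k|^2$ under this constraint is $(L^\flat_{2k+1})^{-1}[z_{2k+2}-z_{2k+1}]$. Hence $T$ maps $\ell(M,L)$ onto $\ell(M^\flat,L^\flat)$, and $\|z\|\asymp\inf\{\|y\|:Ty=z\}$.

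The minimizing choice of the $\tau_k$ also shows that $T$ maps the finitely supported elements onto the finitely supported elements. If $Ty=0$, then the truncations of $y$ lie in $\ker T$ and converge to $y$ by the last display. Lemma~\ref{lem:quot} completes the proof.
\end{proof}

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item[(i)] $d(S)=n$ if and only if $S$ is regular. In particular, a scalar system has defect zero if and only if it is singular.
\item[(ii)] Let $S$ be of size $2$ and of infinite type. Put $\omega_k=\prod_{j<k}|\delta_j|^2$. Then $d(S)=0$ if
\begin{equation}\label{eq:series}
\sum_{k\ge0}\left(\omega_k\det M_k+\frac{\det L_k}{\omega_k}
+\frac{\omega_k\,|\det[f_k\ f_{k+1}]|^2}{\rho_k}
+\frac{|\det[e_k\ e_{k+1}]|^2}{\omega_{k+1}\,\rho_k}\right)=\infty,
\end{equation}
and $d(S)=1$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
\textbf{1.} A system of infinite type is singular, since $\tr L_kM_k=1$ for all $k$. By Theorem~\ref{thm:red} and Lemma~\ref{lem:weak}(ii) its defect is at most $n-1$. For systems of finite type, (i) follows from Proposition~\ref{prop:fin}.

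\textbf{2.} Let $n=2$ and choose $X_0$ with $\det V_0=1$. Put $r=f_{k+1}^*X_k$ and write $e_{k+1}=\wt\gamma_ke_k+\alpha X_k$. Applying $f_{k+1}^*$ gives $\alpha r=1-\gamma_k\wt\gamma_k$. Hence
\[
\det V_{k+1}=\det[e_{k+1}\ \ X_k-\theta_kre_k]=(\wt\gamma_k+\theta_k\alpha r)\det V_k=\delta_k\det V_k ,
\]
and $|\det V_k|^2=\omega_k$. By \eqref{eq:block}, $M^\flat_{2k}=\omega_k\det M_k$ and $\sigma_kL^\flat_{2k}=\omega_k^{-1}\det L_k$. Further,
\[
r=\det\bigl([f_k\ f_{k+1}]^*V_k\bigr),\qquad Y_{k+1}e_k=\frac{\det[e_{k+1}\ e_k]}{\det V_{k+1}}.
\]
So the last two terms in \eqref{eq:series} are $M^\flat_{2k+1}$ and $L^\flat_{2k+1}$. Thus \eqref{eq:series} says that the scalar system $S^\flat$ is singular, and (i) applies.
\end{proof}

\section{Systems with a prescribed Titchmarsh--Weyl coefficient}

\subsection{One step of the construction}
The proof of the next lemma adapts the classical scheme for strings, in which a rational function is expanded into a Stieltjes continued fraction and a limit is taken, cf.\ \cite{DM76}. The point here is the uniform bound on the coefficients.

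\begin{lemma}\label{lem:step}
Let $Q$ be a Stieltjes function with $Q(-1)>0$. There exist a system on $[0,1]$ and a Stieltjes function $P$ such that
\[
R_1(1)=\tfrac12Q(-1),\qquad R_2(1)\le2Q(-1)^{-1},
\]
and for $\lambda<0$ every solution with $u_1(0)=-Q(\lambda)u_2(0)$ satisfies $u_2(1)=\lambda P(\lambda)u_1(1)$.
\end{lemma}

\begin{proof}
The substitution $(u_1,u_2)\mapsto(C^{-1}u_1,Cu_2)$ with $C=Q(-1)^{1/2}$ reduces the lemma to the case $Q(-1)=I$.

\textbf{1.} Let $Q$ be rational. We append unit intervals one at a time. At the current endpoint the solutions in question will satisfy $u_2=\lambda Pu_1$ with a rational Stieltjes function $P$, and we shall have
\begin{equation}\label{eq:inv}
R_1=rI,\qquad 0\le r\le\tfrac12,\qquad R_2+P(-1)\le(1-r)^{-1}I .
\end{equation}
Initially $r=0$, $R_2=0$ and $P=(-\lambda Q)^{-1}$. The following two operations alternate until $r=\frac12$.

(a) Append an interval with $H_1=0$ and $H_2=P(-\infty)$. This replaces $P$ by $P-P(-\infty)$ and does not change $R_2+P(-1)$.

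(b) Let $K=\ran P(-1)$ and $Z=(-\lambda P_K)^{-1}$. The relation $u_2=\lambda Pu_1$ means that $u_2\in K$ and $\Pi_Ku_1=-Zu_2$. Let $h$ be the largest number in $[0,\frac12-r]$ with $hI\le Z(-\infty)$ on $K$. Append an interval with $H_1=hI$ and $H_2=0$. This replaces $r$ by $r+h$ and $Z$ by $Z-hI$, which is a Stieltjes function by (S2). By \eqref{eq:inv}, $Z(-1)\ge(1-r)I$. Hence the new function $P=(-\lambda(Z-hI))^{-1}\oplus0$ is well defined, and $P(-1)$ increases by at most $\bigl((1-r-h)^{-1}-(1-r)^{-1}\bigr)I$. So \eqref{eq:inv} is preserved.

To see that the process stops, consider the McMillan degree of $\lambda P(\lambda)$, that is, its total pole multiplicity including the point $\infty$. This degree is invariant under inversion and under addition of constants \cite{BGK79}, so (b) does not change it. Operation (a) removes the pole at infinity and lowers the degree by $\rank P(-\infty)$. If (b) ends with $r<\frac12$, then $Z(-\infty)-hI$ is singular. The new function $\lambda P$ is then unbounded at infinity, so $P(-\infty)\ne0$ and the next operation (a) lowers the degree. Thus $r=\frac12$ is reached after finitely many operations.

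At that moment $R_2\le2I$ and $P(-1)\le2I$. We reparametrize the system over $[0,1]$ so that $\tr(H_1+H_2)$ is constant. This constant is at most $5n/2$.

\textbf{2.} In general, choose rational Stieltjes functions $Q_\nu\to Q$ with $Q_\nu(-1)=I$ and apply Step~1. Along a subsequence the coefficients converge weak$^*$ in $L^\infty(0,1)$, and by (S3) the functions $P_\nu$ converge to a Stieltjes function $P$. For fixed $\lambda$ the fundamental matrices are uniformly bounded and uniformly Lipschitz in $x$. Every uniform limit point solves the limit system, so they converge to its fundamental matrix. All the asserted relations now pass to the limit.
\end{proof}

\subsection{Realization and continuation}
We say that a system \emph{realizes} a Stieltjes function $Q$ if its defect is zero and, for every $\lambda<0$, all solutions with
\begin{equation}\label{eq:init}
u_1(0)=-Q(\lambda)u_2(0)
\end{equation}
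have finite energy.

\begin{proposition}\label{prop:real}
Every Stieltjes function is realized by a system on $[0,\infty)$.
\end{proposition}

\begin{proof}
We use induction on the size $n$, the case $n=0$ being empty.

\textbf{1.} Let $Q(-1)$ be singular, and write $Q=Q_K\oplus0$ as in (S1). The function $Q_K$ has a realization by the induction hypothesis. The zero function on $K^\perp$ is realized by $H_1=0$, $H_2=I$, for which $\cD=\{0\}$. The orthogonal sum of these systems realizes $Q$.

\textbf{2.} Let $Q(-1)>0$ and put $Q_0=Q$. As long as $Q_k(-1)>0$, apply Lemma~\ref{lem:step} to $Q_k$ and denote the resulting function $P$ by $Q_{k+1}$. On $[k,k+1]$ place the resulting system if $k$ is even, and its dual if $k$ is odd. By \eqref{eq:swap}, a solution with \eqref{eq:init} satisfies
\begin{equation}\label{eq:alt}
u_1(k)=-Q_k(\lambda)u_2(k)\quad(k\text{ even}),\qquad u_2(k)=\lambda Q_k(\lambda)u_1(k)\quad(k\text{ odd}).
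\end{equation}
If some $Q_k(-1)$ is singular, place on $[k,\infty)$ the realization of $Q_k$ from Step~1, or its dual if $k$ is odd. The system so obtained realizes $Q$.

\textbf{3.} Suppose that the construction never stops. We then have a system on $[0,\infty)$, which is nondegenerate because $R_1(1)>0$ and $R_2(2)>0$. Let $\lambda<0$ and let $u$ satisfy \eqref{eq:init}. By \eqref{eq:alt}, $u_2(k)^*u_1(k)\le0$ for all $k$, while
\[
(u_2^*u_1)'=H_1[u_2]+|\lambda|H_2[u_1]\ge0 .
\]
So $u$ has finite energy, and $|u_2(k)^*u_1(k)|\le C\coloneqq|u_2(0)^*u_1(0)|$.

It remains to show that the defect is zero. Let $\lambda=-1$ and $v\in\wh\cD$. For even $k$ the increments $L,M$ of $R_1,R_2$ over $[k,k+1]$ satisfy $L=\frac12Q_k(-1)$ and $\tr LM\le n$. Inequality \eqref{eq:local} for the dual system gives
\[
\tfrac12Q_k(-1)[v(k)]\le2\int_k^{k+1}\bigl(H_1[v]+nH_2[\wh Dv]\bigr)\to0 .
\]
By \eqref{eq:alt} and the Cauchy--Schwarz inequality, $|v(k)^*u_1(k)|^2\le C\,Q_k(-1)[v(k)]$. Hence $\beta(u_1,v)=0$. The same argument at odd $k$ gives $\beta(w,u_2)=0$ for all $w\in\cD$.

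Since $u_2(0)$ is arbitrary, \eqref{eq:wr} now shows that every solution of finite energy for $\lambda=-1$ satisfies \eqref{eq:init}. These solutions thus form a space of dimension $n$. The defect is zero by Proposition~\ref{prop:q}(iii).
\end{proof}

\begin{theorem}\label{thm:inv}
\begin{enumerate}
\item[(i)] Every Stieltjes function $Q$ with $Q(-1)>0$ is the principal Titchmarsh--Weyl coefficient of a nondegenerate system of defect zero.
\item[(ii)] Let $S$ be nondegenerate and $0\le b_1<b$. There is a nondegenerate system $\wt S$ on $[0,\infty)$ which coincides with $S$ on $[0,b_1]$, has defect zero, and has the same principal Titchmarsh--Weyl coefficient as $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} Take any system realizing $Q$. Since $\beta=0$, formula \eqref{eq:wr} shows that every solution of finite energy for $\lambda<0$ satisfies \eqref{eq:init}. The constant solutions in Remark~\ref{rem:nondeg} have zero energy and violate \eqref{eq:init}, so the system is nondegenerate. Applying \eqref{eq:init} to the columns of $\psi$ gives $q=Q$ on $(-\infty,0)$, and hence on $\Omega$. This proves (i).

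\textbf{2.} For $x>b_1$ let $p_x$ be the function $q_x$ of the restriction of $S$ to $[b_1,b)$. By Proposition~\ref{prop:q} and (S1), $P_x=(-\lambda(I+p_x))^{-1}$ is a Stieltjes function, and $-\lambda P_x(\lambda)\le I$ for $\lambda<0$. By (S3), $P_x\to P$ along a sequence $x\to b$.

Let $\lambda<0$. The solution $u=(cq_x-s)\xi$ of $S$ has $u_1(x)=0$, so $u_1(b_1)=-p_xu_2(b_1)$. Equivalently, $u_2=-\lambda P_x(u_2-u_1)$ at $b_1$. In the limit, $u=\psi\xi$ satisfies the same relation with $P$ in place of $P_x$. With $K=\ran P(-1)$ this reads
\begin{equation}\label{eq:tail}
u_2(b_1)\in K,\qquad\Pi_Ku_1(b_1)=-Z(\lambda)u_2(b_1),\qquad Z\coloneqq(-\lambda P_K)^{-1}-I .
\end{equation}
By (S1) and (S2), $Z$ is a Stieltjes function on $K$.

Define $\wt S$ on $[b_1,\infty)$ as the orthogonal sum of a realization of $Z$ and of the system $H_1=I$, $H_2=0$ on $K^\perp$. The latter has $\wh\cD=\{0\}$, so $d(\wt S)=0$. Every solution of $\wt S$ satisfying \eqref{eq:tail} has finite energy. Hence $\wt S$ realizes $q$, and Step~1 gives (ii).
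\end{proof}

\section{The duality theorem}

Put $S^{(0)}=S$, and put $S^{(j+1)}=(S^{(j)})^\flat$ as long as $S^{(j)}$ is of infinite type. The size drops by one at each step. So the sequence ends with a system $S^{(m)}$ of finite type and of size $n-m$, where $0\le m\le n$.

\begin{theorem}\label{thm:main}
Let $S=S[R_1,R_2]$ be a nondegenerate system of size $n$. Then the principal Titchmarsh--Weyl coefficients $q$ of $S$ and $\wh q$ of $S[R_2,R_1]$ exist and are invertible on $\Omega$. Moreover:
\begin{enumerate}
\item[(i)] For every $\lambda\in\Omega$,
\[
\rank\bigl(I+\lambda q(\lambda)\wh q(\lambda)\bigr)=d(S)=\dim F_1(S^{(m)})+\dim F_2(S^{(m)})-(n-m).
\]
\item[(ii)] The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\wh q(\lambda)=-\lambda^{-1}q(\lambda)^{-1}$ for all $\lambda\in\Omega$;
\item[(b)] this equality holds for one $\lambda\in\Omega$;
\item[(c)] $v(x)^*u(x)\to0$ as $x\to b$ for all $u\in\cD$ and $v\in\wh\cD$;
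\item[(d)] $\dim F_1(S^{(m)})+\dim F_2(S^{(m)})=n-m$.
\end{enumerate}
\item[(iii)] For every $b_1<b$ there is a system which coincides with $S$ on $[0,b_1]$, has the principal Titchmarsh--Weyl coefficient $q$, and whose dual has the principal Titchmarsh--Weyl coefficient $-\lambda^{-1}q^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and invertibility follow from Proposition~\ref{prop:q} and (S1).

\textbf{1.} By \eqref{eq:swap}, $\varphi=(\wh\psi_2,-\lambda\wh\psi_1)$ is a matrix solution of $S$. Its columns have finite energy, and the columns of $\varphi_2$ lie in $\wh\cD_0$. The initial values are
\[
\psi(0)=(q,-I),\qquad\varphi(0)=(-I,-\lambda\wh q).
\]
Hence $\lambda\psi\wh q-\varphi=c\,(I+\lambda q\wh q)$, and so $\ran(I+\lambda q\wh q)\subset E_\lambda$.

\textbf{2.} Let $\eta$ be orthogonal to this range, that is, $\eta+\bar\lambda\wh q(\bar\lambda)q(\bar\lambda)\eta=0$. Comparing initial values, we see that
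\[
y\coloneqq\psi(\cdot,\bar\lambda)\eta=-\varphi(\cdot,\bar\lambda)q(\bar\lambda)\eta .
\]
Thus $y_1\in\cD_0$ and $y_2\in\wh\cD_0$. For $\xi\in E_\lambda$ and $u=c\xi$, the right-hand side of \eqref{eq:wr} vanishes and the left-hand side equals $-\eta^*\xi$. So $\eta\perp E_\lambda$. This proves that $\ran(I+\lambda q\wh q)=E_\lambda$.

\textbf{3.} The first equality in (i) now follows from Proposition~\ref{prop:q}(iii). The second follows from Theorem~\ref{thm:red} and Proposition~\ref{prop:fin}. Each condition in (ii) therefore says that $d(S)=0$. To obtain (iii), apply (ii) to the system $\wt S$ of Theorem~\ref{thm:inv}(ii).
\end{proof}

\begin{remark}
For $n=1$, Theorem~\ref{thm:main} and Corollary~\ref{cor:small}(i) give \eqref{eq:dual} for singular systems. If $S$ is regular, of any size, we may assume $b<\infty$ and append $H_1=0$, $H_2=I$ on $[b,\infty)$. This preserves $q$ and makes the defect zero. For $n=1$ it is the canonical singular continuation of \cite{DSW}. So both cases of the duality formula in \cite[Theorem~5.2]{DSW} are contained in the theorem. Condition (c) is a symmetric form of the strong limit point and Evans--Everitt conditions used there.
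\end{remark}

By Corollary~\ref{cor:small}(i) a singular system has $d(S)\le n-1$. No lower bound on the growth of the coefficients improves this.

\begin{proposition}\label{prop:ex}
Let $n\ge2$ and let $\Phi\colon[0,1)\to(0,\infty)$ be non-decreasing. There is a singular system $S[R,R]$ on $[0,1)$ with $R(x)\ge\Phi(x)I$ for $x\ge\frac12$ and with defect $n-1$.
\end{proposition}

\begin{proof}
Let $w(x)=(1,x,\dots,x^{n-1})^T$ and $H_1=H_2=I+h\,ww^*$, where $h\ge0$ is constant on each interval $[1-\frac1k,1-\frac1{k+1})$, $k\ge1$. The integral of $ww^*$ over any interval is positive definite. So we can choose these constants so large that $R$ is unbounded and has the required lower bound.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis and put $u^{(j)}(x)=x\mathbf e_j-\mathbf e_{j+1}$ for $1\le j<n$. Since $w^*u^{(j)}=0$ and $H_1\ge I$, we have $H_2[u^{(j)}]\le2$ and $H_1^{-1}[(u^{(j)})']\le1$. Hence $u^{(j)}\in\cD=\wh\cD$. The numbers $\beta(u^{(i)},u^{(j)})$ form the Gram matrix of the linearly independent vectors $\mathbf e_j-\mathbf e_{j+1}$. Thus the defect is at least $n-1$, and equality holds because the system is singular.
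\end{proof}

We close with two applications. The first extends to matrices the Seidel--Stern theorem, according to which a continued fraction with positive partial denominators converges exactly when their sum diverges.

\begin{corollary}\label{cor:cf}
Let $M_k,L_k>0$. The even and the odd convergents of
\[
\bigl(M_0+\bigl(L_0+(M_1+(L_1+\cdots)^{-1})^{-1}\bigr)^{-1}\bigr)^{-1}
\]
have limits whose difference has rank $d(S\{M,L\})$. In particular, the fraction converges if and only if $S\{M,L\}$ satisfies condition \textup{(d)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Consider $S\{M,L\}$ at $\lambda=-1$, and a relation $u_1=-Qu_2$ at an integer point. Passing to the left across $[2k+1,2k+2]$ replaces $Q$ by $Q+L_k$. Passing to the left across $[2k,2k+1]$ replaces $Q^{-1}$ by $Q^{-1}+M_k$. Hence the convergent ending with $L_k$ is $q_{2k+2}(-1)$. In the same way the convergent ending with $M_k$ is $\wh q_{2k+1}(-1)^{-1}$. The limits differ by $(I-q(-1)\wh q(-1))\,\wh q(-1)^{-1}$, and Theorem~\ref{thm:main} applies.
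\end{proof}

The second application shows that any criterion for \eqref{eq:dual} valid in all sizes must contain a limit point criterion for canonical systems of all sizes.

\begin{corollary}\label{cor:can}
Let $J^*=J^{-1}=-J$ be an $n\times n$ matrix. Let $H\ge0$ be locally integrable on $[0,b)$, and suppose that $R(x)=\int_0^xH$ is invertible for some $x$. Let $N_\pm$ be the number of linearly independent solutions of $Jy'=\pm iHy$ with $\int_0^bH[y]<\infty$. Then
\[
N_++N_-=n+d\bigl(S[J^*RJ,R]\bigr),
\]
and the last term is given by Theorem~\ref{thm:main}\textup{(i)}.
\end{corollary}

\begin{proof}
Let $Jy_\pm'=\pm iHy_\pm$. Then $u_1=y_++y_-$, $u_2=iJ^*(y_+-y_-)$ solves $S[J^*RJ,R]$ for $\lambda=-1$, and every solution arises from exactly one pair $y_\pm$. Moreover $H_2[u_1]+H_1[u_2]=2H[y_+]+2H[y_-]$. The claim follows from Proposition~\ref{prop:q}(iii).
\end{proof}

\end{document}
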